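\documentclass[fleqn]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\def\R{\mathbb R}
\def\D{\mathrm D}
\def\d{\,\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Periodic modulation and critical exponents]
{Time-periodic modulation of the dissipation changes the critical exponent of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider $u_{tt}-\Delta u+t^{-1}\mu(t)u_t=|u|^p$ in dimension $n\ge2$, where $\mu\ge0$ is periodic and of bounded variation. Besides the Fujita exponent and the shifted Strauss exponent there is a third exponent, which is caused by parametric resonance and determined by the Fourier coefficients of $\mu$. The largest of the three is the threshold for small data global existence. We prove this for the nonlinearity $|u|^p$ if $n=2,3$ or if $\inf\mu\ge n-3$, and for the class of nonlinearities $h(t)|u|^p$, $0\le h\le1$, without restriction. The main tool is a dispersive estimate with weights at the light cone and at the time axis.
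\end{abstract}
\maketitle

Oscillating coefficients can change the long-time behaviour of a wave equation completely. A periodic speed of propagation creates exponentially growing solutions, and Yagdjian \cite{Yag} showed that these can destroy small data global existence for nonlinear problems. Dissipation terms are more robust. Wirth \cite{Wir} proved that a periodic dissipation preserves both the decay estimates of Matsumura \cite{Mat} and the diffusion phenomenon, and he asked how far the theory can do without conditions on derivatives of the coefficient. A limit to this robustness was found by Ghisi and Gobbino \cite{GG1}, \cite{GG2}. If the dissipation has the scale-invariant size $1/t$, its oscillations can resonate with a single frequency and slow down the decay of the energy.

Matsumura's estimates were made for semilinear equations, so one would like to know whether such a resonance is strong enough to move a critical exponent. The model problem is
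$$ u_{tt}-\Delta u+\frac{\mu(t)}{t}u_t=|u|^p,\qquad t\ge1,\quad x\in\R^n .$$
For constant $\mu=\mu_0$ the critical exponent has been conjectured, following \cite{DLR}, to be
$$ p_0=\max\{p_S(n+\mu_0),\,1+2/n\}, $$
where $p_S(d)$ is the positive root of $(d-1)p^2-(d+1)p-2=0$. Blow-up up to $p_0$ is proved in \cite{Wak}, \cite{IS}, \cite{TL}. For global existence in various ranges of $n$ and $\mu_0$ see \cite{DAb}, \cite{DLR}, \cite{LWY}, \cite{HLY}, \cite{HSZ}, \cite{LY}. To our knowledge, the critical exponent has not been determined for any resonant coefficient.

Here we treat all non-negative periodic $\mu$ of bounded variation. Let $\mu_0$ be the mean of $\mu$ and $\mu_*$ the largest modulus of its other Fourier coefficients. We show that the threshold is
$$ p_c=\max\{p_0,p_R\},\qquad p_R=1+\frac{4}{n+1+\mu_0-\mu_*}. $$
For constant $\mu$ one has $p_R<p_0$ and we recover the conjectured value, but our concern is the case $p_R>p_0$. For example, if $n\ge3$ and $\mu(t)=(2n-3)(1+\cos2t)$, the critical exponent for $|u|^p$ is $1+8/(4n-1)$, whereas the averaged equation has the Fujita exponent $1+2/n$. If $\mu$ consists of short pulses, then $\mu_0-\mu_*$ is as small as we please. In three dimensions the critical exponent can therefore be arbitrarily close to $2$, instead of $5/3$, however large the mean dissipation is.

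The origin of $p_R$ is as follows. At the resonant frequency, amplitudes decay only like $t^{-(\mu_0-\mu_*)/2}$, and this affects a shell of frequencies of width $1/t$. The interior of the light cone is then filled by a standing wave of size $t^{-1-(\mu_0-\mu_*)/2}\jb x^{-(n-1)/2}$. For $|x|\approx t$ it exceeds the self-similar size $t^{-2/(p-1)}$ precisely when $p<p_R$. This wave focuses on the time axis, which complicates the existence proof. It also changes sign, so the usual positive test functions do not detect it.

Three things are not treated: the endpoint $p=p_c$, powers $p\ge\frac{n+3}{n-1}$, and blow-up for the pure power when $\max\{p_0,\frac{n+1}{n-1}\}\le p<p_R$. The last range is empty if $n\le3$ or $\mu_0-\mu_*\ge n-3$, and in particular if $\inf\mu\ge n-3$. In that range we prove blow-up for $h(t)|u|^p$ with a suitable $0\le h\le1$.

Section~\ref{sec1} studies the Fourier transformed equation and ends with Theorem~\ref{thm1}. Section~\ref{sec2} derives from it the dispersive estimate of Theorem~\ref{thm2}. The main results, Theorem~\ref{thm3} on global existence and Theorem~\ref{thm4} on blow-up and lifespan, are in Section~\ref{sec3}.

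\section{Representation of solutions}\label{sec1}

Let $n\ge2$. We begin with the linear problem
\begin{equation}\label{CP}
u_{tt}-\Delta u+b(t)u_t=F,\qquad u(1,\cdot)=u_1,\quad u_t(1,\cdot)=u_2,\qquad b(t)=\frac{\mu(t)}t .
\end{equation}
Here $\mu\ge0$ is $\pi$-periodic, of bounded variation on a period, and has positive mean. The choice of period and initial time only fixes the notation. We set
\begin{equation}
\mu_k=\frac1\pi\int_0^\pi\mu(t)\e^{-2\i kt}\d t,\qquad \mu_*=\max_{k\ge1}|\mu_k|\le\mu_0,\qquad\kappa=\frac{\mu_*}2,
\end{equation}
and $\Lambda(t)=\exp(\frac12\int_1^tb)\approx t^{\mu_0/2}$. With $\lambda=|\xi|$, the Fourier transform in $x$ leads to
\begin{equation}\label{ODE}
y''+b(t)y'+\lambda^2y=0 .
\end{equation}
Let $e(t,s,\lambda)$ be the solution with $y(s)=0$, $y'(s)=1$. If $u^0$ solves \eqref{CP} with $F=0$, then
\begin{equation}\label{Duh}
u(t)=u^0(t)+\int_1^te(t,s,|\D|)F(s)\d s .
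\end{equation}
The vector $z=\Lambda(t)\big(\e^{-\i\lambda t}(y'+\i\lambda y),\e^{\i\lambda t}(y'-\i\lambda y)\big)^T$ satisfies
\begin{equation}
z'=\mathcal Bz,\qquad\mathcal B=-\frac{b(t)}2\begin{pmatrix}0&\e^{-2\i\lambda t}\\ \e^{2\i\lambda t}&0\end{pmatrix}.
\end{equation}
If $Y(t,s,\lambda)$ is the propagator of this system, then
\begin{equation}\label{rep}
e(t,s,\lambda)=\frac{\Lambda(s)}{2\i\lambda\Lambda(t)}\,\big(\e^{\i\lambda t},-\e^{-\i\lambda t}\big)\,Y(t,s,\lambda)\begin{pmatrix}\e^{-\i\lambda s}\\ \e^{\i\lambda s}\end{pmatrix}.
\end{equation}
Replacing $Y$ by $I$ gives $\Lambda(s)/\Lambda(t)$ times the free multiplier $\sin((t-s)\lambda)/\lambda$.

\subsection{Resonant and non-resonant zones}
For $\lambda>0$ let $k\ge0$ be an integer nearest to $\lambda$, and put
\begin{equation}\label{not}
\nu=|\lambda-k|,\qquad m(t)=\min\{t,1/\nu\},\qquad G(t,s)=\big(m(t)/m(s)\big)^{|\mu_k|/2}.
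\end{equation}
Since $\mu$ has bounded variation, the integral of $\mu(r)\e^{2\i\lambda r}$ over an interval of length at most $\pi$ is $O(\jb k^{-1})$. The integrals over consecutive periods form a geometric progression with ratio $\e^{2\pi\i\lambda}$. Summing it, and integrating by parts to include the factor $1/r$, we find for $1\le s\le t$
\begin{equation}\label{osc}
\Big|\int_s^t\mu(r)\e^{2\i\lambda r}\d r\Big|\lesssim\frac{m(t)}{\jb k},\qquad
\Big|\int_s^tb(r)\e^{2\i\lambda r}\d r\Big|\lesssim\frac1{\jb k}\min\Big\{\log2t,\frac1{s\nu}\Big\}.
\end{equation}
The function $\mu(r)\e^{2\i kr}-\overline{\mu_k}$ has mean zero. Its product with $\e^{2\i(\lambda-k)r}$ therefore has integral $O(\nu)$ over a period, and hence $O(1)$ over any interval.

We use a standard transformation of asymptotic integration, see \cite{Eas}. If $\mathcal B=\mathcal B_0+Q'$ with $\|Q\|\le1/2$, then $\tilde z=(I-Q)z$ solves
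\begin{equation}\label{HL}
\tilde z'=(\mathcal B_0-Q\mathcal B)(I-Q)^{-1}\tilde z .
\end{equation}
In the resonant zone $t\le1/\nu$ we take
$$\mathcal B_0=-\frac1{2t}\begin{pmatrix}0&\mu_k\e^{-2\i(\lambda-k)t}\\ \overline{\mu_k}\e^{2\i(\lambda-k)t}&0\end{pmatrix},\qquad Q=-\int_t^\infty(\mathcal B-\mathcal B_0)=O(1/t).$$
In the zone $t\ge1/\nu$ we take $\mathcal B_0=0$ and $Q=-\int_t^\infty\mathcal B=O(1/(t\nu))$. In each zone $\int\|Q\|\d t/t=O(1)$. Moreover $\|Q\|\le1/2$ outside an initial interval of the form $[t_0,Ct_0]$, on which $\int\|\mathcal B\|=O(1)$. Gronwall's inequality gives $\|Y(t,s,\lambda)\|\lesssim G(t,s)$.

With $P_1(r)=\int_r^t\mathcal B$ and $P_2(r)=\int_s^r\partial_\lambda\mathcal B$, integration by parts yields
\begin{align*}
Y(t,s)-I&=P_1(s)+\int_s^tP_1(r)\mathcal B(r)Y(r,s)\d r,\\
\partial_\lambda Y(t,s)&=\int_s^tY(t,r)P_2'(r)Y(r,s)\d r=P_2(t)Y(t,s)+\int_s^tY(t,r)[\mathcal B,P_2](r)Y(r,s)\d r .
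\end{align*}
Both expressions are estimated by \eqref{osc}, using $G(t,r)G(r,s)=G(t,s)$ and $\int_s^t\|\mathcal B\|\lesssim\log2t$.

Now let $\lambda=k\ge1$ with $|\mu_k|=\mu_*>0$. Then $t\mathcal B_0$ is a constant Hermitian matrix with eigenvalues $\pm\kappa$, and \eqref{HL} is a perturbation of $\tilde z'=\mathcal B_0\tilde z$ by a term $O(t^{-2})$. By Levinson's theorem \cite[Chapter~1]{Eas} there is a fundamental system $t^{\pm\kappa}(v_\pm+o(1))$ with $v_\pm\ne0$. So outside a one-dimensional subspace, all solutions of \eqref{ODE} satisfy $|y|+|y'|\gtrsim t^{\kappa-\mu_0/2}$. As $b$ is bounded, we also have $\int_t^{t+1}|y|\gtrsim|y(t)|+|y'(t)|$.

\subsection{Small frequencies}
Let $g=\Lambda^2$, which is non-decreasing. For complex $\lambda$ the function $y=e(\cdot,s,\lambda)$ satisfies
$$y'(t)=\frac{g(s)}{g(t)}-\lambda^2\int_s^t\frac{g(r)}{g(t)}y(r)\d r .$$
Iteration gives $|y(t)|\le\cosh(|\lambda|t)\int_s^tg(s)/g(r)\d r$. The integral is $O(s(t/s)^{(1-\mu_0)_+}\log2t)$, and the same formula then bounds $ty'$.

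\subsection{Summary}
We have proved the following.

\begin{thm}\label{thm1}
Let $1\le s\le t$.
\begin{enumerate}
\item For $\lambda>0$, in the notation \eqref{not},
$$\|Y\|\lesssim G,\qquad\|Y-I\|\lesssim\frac{\log^2(2t)}{\jb k\jb{s\nu}}\,G,\qquad\|\partial_\lambda Y\|\lesssim\frac{\log(2t)}{\jb k}\,m(t)\,G .$$
\item For complex $\lambda$ with $|\lambda|t\lesssim1$ we have $|e|+t|\partial_te|\lesssim s(t/s)^{(1-\mu_0)_+}\log2t$.
\item Let $k\ge1$ and $|\mu_k|=\mu_*>0$. Then $|e(t,s,k)|\lesssim(s/t)^{\mu_0/2-\kappa}$. There is a line $\mathcal L\subset\R^2$ through $0$ such that every real solution of \eqref{ODE} with $\lambda=k$ and $(y(1),y'(1))\notin\mathcal L$ satisfies $\int_T^{2T}|y|\d t\gtrsim T^{1+\kappa-\mu_0/2}$ for $T\ge1$.
\end{enumerate}
\end{thm}

\section{Weighted dispersive estimates}\label{sec2}

Fix $M\ge0$ and let $\Gamma=\{t\ge1,\ |x|\le t+M\}$. The letters $S,T\ge1$ denote powers of $2$. We put $\Gamma_T=\Gamma\cap\{T\le t<2T\}$ and
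\begin{equation}
\|u\|_{r,T}=\Big(T^{-n-1}\int_{\Gamma_T}|u|^r\Big)^{1/r},\qquad\omega(t,x)=\frac{(t+M+1-|x|)(1+|x|)}{t^2}.
\end{equation}
The weight $\omega$ is bounded on $\Gamma$, and small near the light cone and near the time axis. Let
\begin{equation}\label{q}
2<q<\frac{2(n+1)}{n-1},\qquad\alpha=\frac{n-1}2-\frac nq,\qquad\beta=\frac1q,\qquad\theta=1-2\beta .
\end{equation}
Then $\alpha<\beta<\frac12$ and $\alpha+\beta=\frac{n-1}2\theta$. We choose $c,c'$ with
\begin{equation}\label{c}
0\le c\le c'<\beta,\qquad c'-c<\beta-\alpha,\qquad c+\beta\le\frac{n-1}2,
\end{equation}
and define
\begin{equation}\label{a}
a=\min\Big\{\frac{n-1+\mu_0}2+\beta+c,\quad n-(1-\mu_0)_+,\quad\frac{n+1+\mu_0-\mu_*}2-(\alpha-c)_+\Big\}.
\end{equation}
By \eqref{c} we have $a\le n-1+\mu_0/2$. We write $A\lessapprox B$ if $A\le C_\eta T^\eta B$ for every $\eta>0$. Our goal is to show that, for vanishing data, $F$ supported in $\Gamma_S$ and $T\ge S$,
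\begin{equation}\label{goal}
\|\omega^cu\|_{q,T}\lessapprox(S/T)^aS^2\|\omega^{c'}F\|_{q',S}.
\end{equation}

We need two known facts. The first is the estimate of Georgiev, Lindblad and Sogge \cite[Theorem~1.2]{GLS}. If $\square w=F$ for $t>0$ with zero data, and $F=0$ for $t-|x|\le1$, then
\begin{equation}\label{GLS}
\|(t^2-|x|^2)^{\gamma_1}w\|_{L^q}\lesssim\|(t^2-|x|^2)^{\gamma_2}F\|_{L^{q'}},\qquad\gamma_1<\alpha,\quad\gamma_2>\beta .
\end{equation}
The second is the trace inequality of Agmon and H\"ormander \cite{AH}. If $f$ is supported in a ball of radius $R$, then uniformly in $\lambda>0$
\begin{equation}\label{trace}
\int_{|\xi|=\lambda}|\hat f|^2\d S\lesssim R\|f\|_2^2 .
\end{equation}
By interpolation we always mean that bounds $K_\infty$ for $L^1\to L^\infty$ and $K_2$ for $L^2\to L^2$ imply the bound $K_\infty^\theta K_2^{2\beta}$ for $L^{q'}\to L^q$.

We rescale $(t,x)$ by the factor $S$ and set $\tau=T/S$. The source then lies in $1\le s<2$, $|y|\le M+2$, we observe at times $\tau\le t<2\tau$, and
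$$\omega=t^{-2}U\rho,\qquad U=t+(M+1)/S-|x|,\qquad\rho=|x|+1/S .$$
The factor $S^2$ in \eqref{goal} disappears and the multiplier becomes
\begin{equation}\label{split}
S^{-1}e(St,Ss,\lambda/S)=\frac{\Lambda(Ss)}{\Lambda(St)}\frac{\sin((t-s)\lambda)}\lambda+r(t,s,\lambda),\qquad s\le t,
\end{equation}
which defines $r$. We normalise $\|\omega^{c'}F\|_{q'}=1$ and have to show $\|\omega^cu\|_{q,\tau}\lessapprox\tau^{-a}$. Since $c'q<1$, H\"older's inequality gives
\begin{equation}\label{f}
\|F\|_{L^1}\lesssim1,\qquad\|\rho^{c'}f\|_{q'}\lesssim1\quad\text{for}\quad f(y)=\int|F(s,y)|\d s .
\end{equation}
Dyadic decompositions in $U$ or $\rho$ have $O(\log2T)$ terms, so it is enough to treat one term at a time.

\subsection{The free part}
The first term in \eqref{split} is the free propagator multiplied by a function of $t$ and a function of $s$, whose product is $\approx\tau^{-\mu_0/2}$. Since $\alpha+n\beta=\frac{n-1}2$, it suffices to prove
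\begin{equation}\label{free}
\|\omega^cw\|_{L^q(\Gamma_\tau)}\lessapprox\tau^{-\alpha-c}
\end{equation}
for the forward solution of $\square w=F$.

Let $C_1$ be large. Where $U\ge C_1$, the free fundamental solution is $O((\tau U)^{-(n-1)/2})$. A dyadic region $U\approx U_0\ge C_1$ has volume $O(\tau^nU_0)$, so by \eqref{f} and \eqref{c} it contributes
$$(U_0/\tau)^c(\tau U_0)^{-(n-1)/2}(\tau^nU_0)^\beta\lesssim\tau^{-\alpha-c}.$$
It remains to consider the region $U\le C_1$, and we distinguish two kinds of sources.

\emph{Sources near the cone.} Suppose that $F$ is supported where $U\approx V$ and $U\le1/2$, so that $\omega\approx V$ there. We apply \eqref{GLS} in the original variables, with time shifted by $M+1$. At the cost of a factor $T^\eta$ we may take $\gamma_1=\alpha$ and $\gamma_2=\beta$, and the inequality is then invariant under scaling. On $U\approx U_0$ the function $w$ vanishes unless $V\lesssim U_0$. Hence this region contributes, up to $T^\eta$, at most
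$$(U_0/\tau)^c(\tau U_0)^{-\alpha}V^{\beta-c'}\lesssim\tau^{-\alpha-c}U_0^{\beta-\alpha+c-c'}\lesssim\tau^{-\alpha-c}.$$

\emph{Sources away from the cone.} Suppose that $F$ is supported where $U\ge1/2$ and $\rho\approx R\lesssim1$, so that $\|F\|_{q'}\approx R^{-c'}$. We first prove an auxiliary estimate. Let $I,J$ be intervals with $|I|\le1$, $|J|\lesssim\tau$ and $t-s\approx\tau\ge1$ on $J\times I$. If the source is supported in $I$ times a ball of radius $R\lesssim1$, and $\Omega\subset J\times\R^n$ has volume $O(\tau^n)$, then
\begin{equation}\label{tube}
\|w\|_{L^q(\Omega)}\lesssim\tau^{-\alpha}R^\beta\|F\|_{q'} .
\end{equation}
Indeed, at dyadic frequency $N$ the kernel is $O((N/\tau)^{(n-1)/2})$. Plancherel's theorem in $s$ and \eqref{trace} give $\|\int\e^{\pm\i s|\D|}F(s)\d s\|_2\lesssim R^{1/2}\|F\|_2$, so the $L^2$ norm of this piece of the operator is $O(N^{-1}(\tau R)^{1/2})$. Interpolation gives $N^{\alpha-\beta}\tau^{-\alpha}R^\beta$, which is summable over $N\ge1$. The frequencies $N\le1$ together have kernel $O(\tau^{-(n-1)/2})$ and are handled by H\"older's inequality. This proves \eqref{tube}.

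For $\tau\ge4$, \eqref{tube} gives \eqref{free} at once, because $\omega\lesssim1/\tau$ where $U\le C_1$. For $\tau\le2$ we use a Whitney decomposition of $\{s<t\}$ into squares of dyadic side $\ell\lesssim1$ on which $t-s\approx\ell$. Let $w_\ell$ be the contribution of the squares of side $\ell$. We rescale \eqref{tube} by $\ell$, after cutting the source into cubes of side $\ell$ if $R>\ell$. By finite speed of propagation and $q'\le q$ the pieces can be summed, and
$$\|w_\ell\|_q\lesssim\ell^{2(\beta-\alpha)}\min\{1,R/\ell\}^\beta R^{-c'}.$$
On the support of $w_\ell$ we have $\omega\lesssim\max\{\ell,R\}$. Since $c\le c'\le\beta$,
\begin{equation}\label{lR}
\max\{\ell,R\}^c\min\{1,R/\ell\}^\beta R^{-c'}\le\ell^{c-c'},
\end{equation}
and the sum over $\ell$ converges by \eqref{c}. This completes the proof of \eqref{free}.

\subsection{The remainder at high frequencies}\label{high}
From now on $t\in[\tau,2\tau)$ is fixed. By \eqref{rep} we can write $r=\e^{\i t\lambda}A_++\e^{-\i t\lambda}A_-$, where $A_\pm(s,\lambda)$ are formed with $Y-I$ in place of $Y$, and are zero for $s>t$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. We split $1-\chi=\sum_l\phi_l$ into uniformly smooth pieces, supported in intervals of length $1/8$ with equally spaced centres $\lambda_l$. Let $\psi_l$ be translates of one bump function, supported in $\lambda\ge1/8$, with $\psi_l\phi_l=\phi_l$.

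\emph{A single wave packet.} Put $\Psi_{l,d}=\psi_l(|\D|)\e^{\i d|\D|}$ for $d\in\R$, and $\mathcal A_j=\{j\le|x|<j+1\}$. We claim that for $v$ supported in $|y|\le M+2$ and every $K$,
\begin{equation}\label{packet}
\|\min\{1,\rho\}^c\,\Psi_{l,d}v\|_{L^q(\mathcal A_j)}\lessapprox(\lambda_l/\jb j)^{\alpha+\beta}\jb{j-|d|}^{-K}\|\rho^{c'}v\|_{q'} .
\end{equation}
The asymptotics of Bessel functions and integration by parts bound the convolution kernel at $z$ by
$$C_K(\lambda_l/|z|)^{(n-1)/2}\jb{|z|-|d|}^{-K}.$$
By \eqref{trace}, the $L^2$ norm of $\Psi_{l,d}$ is $O(R_1^{1/2})$ on functions supported in a ball of radius $R_1$. It is $O((R_1R_2)^{1/2})$ if the result is also restricted to a ball of radius $R_2$.

Let $v$ be supported where $\rho\approx R$. For $j\ge4(M+2)$, interpolation gives \eqref{packet}, with $R^\beta\|v\|_{q'}$ as the last factor. For smaller $j$ we use a Whitney decomposition of $\{x\ne y\}$ into pairs of cubes of side $\ell\lesssim1$ at distance $\approx\ell$. By interpolation and $q'\le q$, the pairs of side $\ell$ give an operator of norm
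$$\lesssim\jb d^{-K\theta}(\lambda_l/\ell)^{\alpha+\beta}(\ell\min\{\ell,R\})^\beta=\jb d^{-K\theta}\lambda_l^{\alpha+\beta}\ell^{\beta-\alpha}\min\{1,R/\ell\}^\beta .$$
Its output lies in $\rho\lesssim\max\{\ell,R\}$. By \eqref{lR} and \eqref{c} we can sum over $\ell$, and \eqref{packet} follows.

\emph{The amplitudes.} In the rescaled variables the resonances are at $\lambda=kS$. Let $kS$ be the nearest one, $\nu=|\lambda-kS|$ and $m=\min\{\tau,1/\nu\}$. For $\lambda\ge1/4$ we have $G\lesssim\jb m^\kappa$; this includes $k=0$, since then $\nu\ge1/4$. Theorem~\ref{thm1}(1) gives
$$|A_\pm|\lessapprox\frac{\tau^{-\mu_0/2}}{\lambda\jb k}\frac{\jb m^\kappa}{\jb\nu},\qquad|\partial_\lambda A_\pm|\lessapprox\frac{\tau^{-\mu_0/2}}{\lambda\jb k}\,m\jb m^\kappa .$$
Let $k_l,\nu_l$ be the values of $k,\nu$ at $\lambda_l$. We deduce that, uniformly in $s$,
\begin{equation}\label{amp}
\Big|\int\phi_lA_\pm\e^{-\i d\lambda}\d\lambda\Big|\lessapprox\frac{\tau^{-\mu_0/2}}{\lambda_l\jb{k_l}\jb{\nu_l}}\,\Phi(d),\qquad\Phi(d)=\jb d^{\kappa-1}+\tau^{\kappa-1}.
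\end{equation}
If $\nu\ge1/8$ on the support of $\phi_l$, one integration by parts suffices. Otherwise $\nu\le1/4$ there. If $|d|\le1$ or $\kappa\ge1$, we use $\int_0^1m^\kappa\d\nu\lessapprox1+\tau^{\kappa-1}$. If $|d|>1$ and $\kappa<1$, the part $\nu\le1/|d|$ gives $|d|^{\kappa-1}$ directly. On the rest $m\le|d|$, and an integration by parts gives $|d|^{\kappa-1}(1+\int_0^1m\d\nu)\lessapprox|d|^{\kappa-1}$. This proves \eqref{amp}.

\emph{Summation.} By Fourier inversion in $\lambda$, the contribution of $\phi_l\,\e^{\pm\i t\lambda}A_\pm$ to $u(t)$ has the form $\int\Psi_{l,d\pm t}v_d\d d$, where $|v_d|$ is at most $f$ times the bound \eqref{amp}. For $0\le j\le t+M$ we have
$$\int\Phi(d)\jb{j-|d\pm t|}^{-K}\d d\lesssim\Phi(t-j).$$
Since $\lambda_l\gtrsim\jb{k_l}$ and $\alpha+\beta<1$, we also have
$$\sum_l\lambda_l^{\alpha+\beta-1}\jb{k_l}^{-1}\jb{\nu_l}^{-1}\lesssim\log(2S)\sum_k\jb k^{\alpha+\beta-2}\lessapprox1 .$$
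Finally $\omega\lesssim\tau^{-2}\jb{t-j}\jb j\min\{1,\rho\}$ on $\mathcal A_j$. By \eqref{packet} and \eqref{f}, the high frequency part of the remainder therefore contributes $\lessapprox\tau^{-\mu_0/2}\Sigma$ to $\|\omega^cu\|_{q,\tau}$, where
$$\Sigma=\sup_t\ \tau^{-n\beta-2c}\,\big\|\jb j^{c-\alpha-\beta}\jb{t-j}^c\,\Phi(t-j)\big\|_{\ell^q(0\le j\le t+M)} .$$
Summing separately over $j\ge t/2$ and $j<t/2$ we find
\begin{equation}\label{Sigma}
\Sigma\lessapprox\tau^{-\frac{n-1}2-\beta-c}+\tau^{-\frac{n+1}2+\kappa+(\alpha-c)_+}\lesssim\tau^{\mu_0/2-a},
\end{equation}
as required.

\subsection{The remainder at low frequencies}
We split $\chi$ into a piece supported in $\lambda\lesssim1/\tau$ and dyadic pieces $\lambda\approx N$ with $1/\tau\le N\le1/2$. On the first piece, Theorem~\ref{thm1}(2) gives
$$|r|\lessapprox\tau^{(1-\mu_0)_+}+\tau^{1-\mu_0/2}\lesssim\tau^{n-a}.$$
So its kernel is $\lessapprox\tau^{-a}$, and \eqref{f} gives the desired bound.

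For $\lambda\approx N$ we claim that
$$|A_\pm|+N|\partial_\lambda A_\pm|\lessapprox(N\tau)^{-\mu_0/2}N^{a-n}.$$
The free term in \eqref{split} has amplitudes of size $\tau^{-\mu_0/2}N^{-1}$, which obey this bound because $a\le n-1+\mu_0/2$. For the full multiplier $y$ we pass through the time $1/N\in[s,t]$. At that time $|y|+|y'|/N\lessapprox N^{a-n}$ by Theorem~\ref{thm1}(2). By Cauchy's estimate the same holds after applying $N\partial_\lambda$. From time $1/N$ to time $t$ we use Theorem~\ref{thm1}(1) with $k=0$, where $G\approx1$ and $m\approx1/N$. The quotient of the factors $\Lambda$ is $\approx(N\tau)^{-\mu_0/2}$, and the claim follows.

One integration by parts in the radial Fourier integral now bounds the kernel of this piece, up to $T^\eta$, by
$$(N\tau)^{-\mu_0/2}N^a\jb{Nx}^{-(n-1)/2}\jb{N(t-|x|)}^{-1}.$$
By \eqref{f} and $N|y|\lesssim1$, its contribution to $u(t,x)$ has the same bound. Moreover $\omega\lesssim(N\tau)^{-2}\jb{N(t-|x|)}\jb{Nx}$. After rescaling by $N$, the weighted norm of the last two factors is the quantity $\Sigma$ with $\kappa=0$ and with $N\tau$ in place of $\tau$. By \eqref{Sigma} the contribution is $\lessapprox N^a(N\tau)^{-a}=\tau^{-a}$. This completes the proof of \eqref{goal}.

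To include initial data, take a cut-off $\zeta(t)$ equal to $1$ near $t=1$ and to $0$ for $t\ge2$. Then $(1-\zeta)u^0$ has zero data and an $L^2$ source supported in $\Gamma_1$, while $\zeta u^0\in L^q$ by Sobolev embedding. Summing \eqref{goal} over $S$ we arrive at the following result.

\begin{thm}\label{thm2}
Assume \eqref{q} and \eqref{c}, and define $a$ by \eqref{a}. Let $u_1,u_2$ be supported in $|x|\le M$ and $F$ in $\Gamma$. Then for every $\eta>0$ the solution of \eqref{CP} satisfies
$$\|\omega^cu\|_{q,T}\le C_\eta T^{\eta-a}\Big(\|u_1\|_{H^1}+\|u_2\|_{L^2}+\sum_{S\le T}S^{a+2}\|\omega^{c'}F\|_{q',S}\Big).$$
\end{thm}

\section{The critical exponent}\label{sec3}

We turn to the problem
\begin{equation}\label{NL}
u_{tt}-\Delta u+b(t)u_t=h(t)|u|^p,\qquad u(1,\cdot)=\eps u_1,\quad u_t(1,\cdot)=\eps u_2 .
\end{equation}
Here $h$ is measurable with $0\le h\le1$, and $(u_1,u_2)\in H^1\times L^2$ are real and supported in $|x|\le M$. A solution on $[1,R]$ is a function $u\in L^{p+1}([1,R]\times\R^n)$, supported in $\Gamma$, which satisfies Duhamel's formula \eqref{Duh}. The lifespan $T_\eps$ is the supremum of the times $R$ for which a solution exists. We set
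$$\gamma=\frac2{p-1},\qquad a_*=\frac{n+1+\mu_0-\mu_*}2,\qquad\delta=\gamma-a_* .$$
Note that $p\gamma=\gamma+2$, and that
\begin{equation}\label{equiv}
p>p_S(n+\mu_0)\Leftrightarrow\frac{n-1+\mu_0}2+\frac1p>\gamma,\qquad p>1+\frac2n\Leftrightarrow n>\gamma,\qquad p>p_R\Leftrightarrow a_*>\gamma ,
\end{equation}
with the same equivalences for equality. Since $1/p<\gamma/2$, the condition $p\ge p_S(n+\mu_0)$ implies $n-1+\mu_0>\gamma$. So the second entry of \eqref{a} is at least $\gamma$ for $p\ge p_0$, and larger than $\gamma$ for $p>p_0$. Also $1/p\le\frac{n-1}2$ for $p\ge p_0$.

\subsection{Global existence}
The exponent $p_c=\max\{p_0,p_R\}$ is always smaller than $\frac{n+3}{n-1}$.

\begin{thm}\label{thm3}
Let $n\ge2$ and $p_c<p<\frac{n+3}{n-1}$. There is $\eps_0>0$, independent of $h$, such that \eqref{NL} has a global solution for $0<\eps\le\eps_0$.
\end{thm}

For the proof we take $q=p+1$ and $c'=pc$, with $c$ slightly below
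$$c_*=\min\Big\{\frac\beta p,\ \frac{\beta-\alpha}{p-1}\Big\}.$$
Then \eqref{q} and \eqref{c} hold, because $c+\beta<1/p$. We check that $a>\gamma$. By continuity it suffices to do this for $c=c_*$, and only the first and third entries of \eqref{a} remain.

If $p\alpha\le\beta$, then $c_*=\beta/p\ge\alpha$. The two entries are $\frac{n-1+\mu_0}2+\frac1p$ and $a_*$, and both exceed $\gamma$ by \eqref{equiv}. If $p\alpha>\beta$, then $c_*=\frac{\beta-\alpha}{p-1}<\alpha$ and $\gamma=2c_*+(n+1)\beta$. The first entry exceeds $\gamma$ by $\mu_0/2+\alpha-c_*>0$. The third exceeds $\gamma$ by at least $1-\beta-c_*>0$, since $\mu_*\le\mu_0$.

Fix $0<\sigma<a-\gamma$ and let $\|u\|_X=\sup_TT^{\gamma+\sigma}\|\omega^cu\|_{q,T}$. Since $pq'=q$, H\"older's inequality gives
$$S^2\|\omega^{c'}(|u|^p-|v|^p)\|_{q',S}\lesssim S^{-\gamma-p\sigma}(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X .$$
For small $\eta$ the quantity $T^{\gamma+\sigma+\eta-a}\sum_{S\le T}S^{a-\gamma-p\sigma}$ is bounded in $T$. By Theorem~\ref{thm2}, the right-hand side of \eqref{Duh} therefore defines a contraction on a ball of radius $C\eps$ in $X$. This proves Theorem~\ref{thm3}.

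\subsection{Blow-up}
Suppose that $p_R>p_0$. Then $\mu_*>0$, because $\mu_*=0$ and $p\ge p_0$ imply $a_*>\gamma$. Fix $k\ge1$ with $|\mu_k|=\mu_*$ and let
$$J(x)=\int_{S^{n-1}}\e^{\i kx\cdot\Theta}\d\Theta .$$
This function is real, $\Delta J=-k^2J$, and $|J|+|\nabla J|\lesssim\jb x^{-(n-1)/2}$. We call the data \emph{resonant} if $(\int u_1J,\int u_2J)\notin\mathcal L$, where $\mathcal L$ is the line from Theorem~\ref{thm1}(3). This is an open and dense condition. It is satisfied by suitable non-negative smooth data supported near the origin.

\begin{thm}\label{thm4}
Let $n\ge2$.
\begin{enumerate}
\item Let $1<p<p_0$, $h=1$, $u_1,u_2\ge0$ and $u_1\ne0$. Then $T_\eps<\infty$ for all $\eps>0$.
\item Let $p_0\le p<\min\{p_R,\frac{n+1}{n-1}\}$, $h=1$, and let the data be resonant. Then $T_\eps<\infty$ for small $\eps$, and
$$T_\eps=\eps^{-1/\delta+o(1)}\quad\text{as }\eps\to0,\qquad\delta=\frac2{p-1}-\frac{n+1+\mu_0-\mu_*}2 .$$
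\item Let $p_0\le p<p_R$, and let the data be resonant with $\int u_2\ge0$. For every $\eps>0$ there is $R$ such that $T_\eps<\infty$ for $h=1_{[R,\infty)}$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm3} and~\ref{thm4} show that $p_c$ is the threshold for the class $h(t)|u|^p$ in every dimension. It is the threshold for $|u|^p$ itself whenever $p_R\le\max\{p_0,\frac{n+1}{n-1}\}$, and in particular for every $\mu$ if $n=2,3$.

If $\varphi$ is smooth and $\Delta\varphi=-\lambda^2\varphi$, then $I_\varphi(t)=\int u\varphi\d x$ satisfies
\begin{equation}\label{I}
I_\varphi''+bI_\varphi'+\lambda^2I_\varphi=h\int|u|^p\varphi\d x .
\end{equation}
All three parts rest on an upper bound obtained by the test function method, cf.\ \cite{Zha}. Let $h=1$, and let $u$ be a solution on $[1,4T]$ with $T\ge2$. For $\varphi=1$ and $g=\Lambda^2$, equation \eqref{I} reads $(gI_1')'=g\int|u|^p$. Multiply it by $\zeta=\zeta_0(t/T)^{2p'}$, where $\zeta_0\ge0$ is smooth, supported in $(1/2,4)$ and equal to $1$ on $[1,2]$. This gives
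$$\iint g\zeta|u|^p=\iint gu\,(\zeta''+b\zeta')\lesssim T^{-2}\iint g\zeta^{1/p}|u| .$$
By H\"older's inequality,
\begin{equation}\label{univ}
\|u\|_{p,T}\lesssim T^{-\gamma},
\end{equation}
with a constant that does not depend on the solution.

\medskip
\emph{Proof of \textup{(1)}.} Suppose that $T_\eps=\infty$. Since $I_1$ is non-decreasing and positive, $\|u\|_{p,T}\gtrsim T^{-n}$. This contradicts \eqref{univ} if $p<1+2/n$.

Next we take the function $\varphi(x)=\int_{S^{n-1}}\e^{x\cdot\Theta}\d\Theta\lesssim\jb x^{-(n-1)/2}\e^{|x|}$ of Yordanov and Zhang \cite{YZ}, for which $\lambda=\i$. As $e(t,s,\i)\ge0$, we have $I_\varphi\ge I_\varphi(1)y$, where $y''+by'=y$, $y(1)=1$, $y'(1)=0$. Clearly $y'\ge0$, and then $(y-y')'=-(y-y')+by'$ gives $y'\le y$. Hence $(y+y')'\ge(1-b/2)(y+y')$, and so $2y\ge\e^{t-1}/\Lambda(t)$. On the other hand
$$I_\varphi(t)\lesssim\|u(t)\|_p\,\e^tt^{(n-1)(1/2-1/p)} .$$
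Thus $\|u\|_{p,T}\gtrsim T^{-(n-1+\mu_0)/2-1/p}$. By \eqref{equiv} this contradicts \eqref{univ} if $p<p_S(n+\mu_0)$.

\medskip
\emph{Preparations for \textup{(2)} and \textup{(3)}.} Let $p_0\le p<p_R$, so that $\delta>0$. Let $u^0$ be the linear solution with data $(u_1,u_2)$ and put $I^0=\int u^0J\d x$. By Theorem~\ref{thm1}(3),
\begin{equation}\label{low}
\int_T^{2T}|I^0|\d t\gtrsim T^{\frac{n+3}2-a_*}.
\end{equation}
For $0\le\vartheta<1/2$ and $1\le\ell\le T/8$, direct integration gives
\begin{equation}\label{W}
\|\omega^{-\vartheta}J\|_{2,T}\lesssim T^{-\frac{n-1}2},\qquad\|\omega^{-\vartheta}J1_{|x|\le2\ell}\|_{2,T}\lesssim T^{-\frac{n-1}2}(\ell/T)^{\frac12-\vartheta}.
\end{equation}
We have $\gamma>a_*\ge\frac{n+1}2>\frac{n-1}2+\frac1p$. Hence $p<p_S(n)$, which for $q=p+1$ means $p\alpha<\beta$. With the exponents from the proof of Theorem~\ref{thm3} we therefore get $a=a_*$. In particular
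\begin{equation}\label{u0}
\|\omega^cu^0\|_{p+1,T}\lessapprox T^{-a_*}.
\end{equation}
We also repeat the contraction argument on $[1,R]$ in the norm $\sup_TT^{a_*}\|\omega^cu\|_{p+1,T}$. The linear term is $O(\eps R^\eta)$ and the nonlinear term carries the factor $R^{(p-1)\delta+\eta}$. This proves $T_\eps\ge\eps^{-1/\delta+o(1)}$.

\medskip
\emph{Proof of \textup{(2)}.} The function $J$ changes sign, so the nonlinearity might cancel the resonant wave. We exclude this by an a priori estimate in which \eqref{univ} makes the nonlinear term sublinear.

Since $p<\frac{n+1}{n-1}$, we can choose $q$ slightly above $2p$ in the range \eqref{q}. We take $c=c'$ slightly below $\beta$. Then \eqref{c} holds, $c>\alpha$, and $\beta+c$ is close to $1/p$, so again $a=a_*$. Every solution belongs locally to $L^q$, by Theorem~\ref{thm2} and $q'<(p+1)/p$.

Fix $0<\sigma<\min\{\delta,1/2\}$, and let $R$ be a power of $2$ with $\eps R^\delta\approx R^\sigma$. We show that for small $\eps$ there is no solution on $[1,4R]$. Since $\sigma$ is arbitrarily small, this gives the upper bound for $T_\eps$. Suppose that $u$ is such a solution. In this proof $\lessapprox$ allows a factor $C_\eta R^\eta$. For $T\le R$ put
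$$X_T=T^\gamma\|\omega^cu\|_{q,T},\qquad Z_T=T^\gamma\|u\|_{p,T},\qquad B_T=\max_{S\le T}S^{-\delta}X_S .$$
We have $Z_T\lesssim X_T$ because $c<1/p-1/q$, and $Z_T\lesssim1$ for $T\ge2$ by \eqref{univ}. The number $\vartheta=p/(q-p)$ is less than $1$ and satisfies $1/q'=\vartheta/q+(p-\vartheta)/p$. Therefore
$$S^{\gamma+2}\|\omega^c|u|^p\|_{q',S}\lesssim X_S^\vartheta Z_S^{p-\vartheta},$$
and Theorem~\ref{thm2} yields
\begin{equation}\label{boot}
B_T\lessapprox\eps+\max_{S\le T}S^{-\delta}X_S^\vartheta Z_S^{p-\vartheta}.
\end{equation}

Let $0<\sigma'<\delta-\sigma$, and let $R_0$ be a power of $2$ with $\eps R_0^\delta\approx R^{-\sigma'}$. From \eqref{boot} and $Z_S\lesssim X_S$ we get
$$B_{R_0}\lessapprox\eps+R_0^{(p-1)\delta}B_{R_0}^p .$$
The same inequality holds if all norms are restricted to $t\le t'$. The restricted quantity is continuous in $t'$ and vanishes at $t'=1$. Since $(\eps R_0^\delta)^{p-1}$ is a negative power of $R$, a continuity argument gives $B_{R_0}\lessapprox\eps$. So the terms of \eqref{boot} with $S\le R_0$ are $\lessapprox\eps$. For $S>R_0$ we use $Z_S\lesssim1$ instead and obtain
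$$B_R\lessapprox\eps+R_0^{-\delta(1-\vartheta)}B_R^\vartheta .$$
As $B_R$ is finite and $\vartheta<1$, it follows that $B_R\lessapprox\eps+R_0^{-\delta}\lesssim R^{\sigma'}\eps$. Since $\sigma'$ is arbitrarily small,
\begin{equation}\label{X}
X_T\lessapprox\eps T^\delta,\qquad T\le R .
\end{equation}

We now compare $I_J$ with $\eps I^0$. Because $pc<p/q<1/2$, H\"older's inequality and \eqref{W} give
$$\iint_{\Gamma_S}|u|^p|J|\lesssim S^{\frac{n+3}2-p\gamma}X_S^p .$$
By \eqref{I}, Theorem~\ref{thm1}(3) and \eqref{X}, we obtain for $t\le2R$
$$t^{\mu_0/2-\kappa}|I_J(t)-\eps I^0(t)|\lesssim\sum_{S\le R}S^{-1-\delta}X_S^p\lessapprox\eps\big(\eps^{p-1}+R^{\sigma(p-1)-1}\big).$$
Both terms in the bracket are negative powers of $R$, since $p<3$ and $\sigma<1/2$. So the left-hand side is $o(\eps)$, and \eqref{low} gives
$$\int_R^{2R}|I_J|\d t\gtrsim\eps R^{\frac{n+3}2-a_*}.$$

Finally choose $\vartheta_1<1$ so close to $1$ that $(1-\vartheta_1)/p+\vartheta_1/q\le1/2$. H\"older's inequality, \eqref{W} and \eqref{univ} give
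$$\int_R^{2R}|I_J|\d t\lesssim R^{\frac{n+3}2-\gamma}Z_R^{1-\vartheta_1}X_R^{\vartheta_1}\lesssim R^{\frac{n+3}2-\gamma}X_R^{\vartheta_1}.$$
Together with \eqref{X}, the last two inequalities yield $\eps R^\delta\lessapprox(\eps R^\delta)^{\vartheta_1}$. This is impossible for small $\eps$, because $\eps R^\delta\approx R^\sigma$.

\medskip
\emph{Proof of \textup{(3)}.} Fix $\eps$ and a large $T$. Suppose that for every real $R\in[T,2T]$ there is a solution $u$ on $[1,4R]$ with $h=1_{[R,\infty)}$. It equals $\eps u^0$ for $t\le R$. We repeat the proof of \eqref{univ} on $[R,4R]$, with a cut-off equal to $1$ on $[R,2R]$. The boundary term $g(R)I_1'(R)=\eps\int u_2$ has the favourable sign, and we get
\begin{equation}\label{univ2}
\int_R^{2R}\!\!\int|u|^p\lesssim T^{n-1-\gamma},\qquad\int_R^{2R}\!\!\int|u|\lesssim T^{n+1-\gamma}.
\end{equation}
Let $\ell=T^{1-\sigma}$ with $0<\sigma<\min\{\frac12,\frac\delta{n+1}\}$. Let $\chi_\ell$ be a smooth cut-off at scale $\ell$ which vanishes for $|x|\le\ell$ and equals $1$ for $|x|\ge2\ell$. On $[R,2R]$ the function $H=\int uJ\chi_\ell\d x$ satisfies
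$$H''+bH'+k^2H=\int|u|^pJ\chi_\ell\d x+\int u\,(2\nabla J\cdot\nabla\chi_\ell+J\Delta\chi_\ell)\d x=:E .$$
The propagator of this equation and its inverse are bounded on $[R,2R]$, since $\int_R^{2R}b=O(1)$. Hence \eqref{univ2} implies
$$|H(R)|\lesssim\frac1T\int_R^{2R}|H|\d t+\int_R^{2R}|E|\d t\lesssim\ell^{-\frac{n+1}2}T^{n+1-\gamma}\le T^{\frac{n+1}2-a_*-\delta/2}.$$
Here $H(R)=\eps\int u^0(R)J\chi_\ell\d x$. We integrate over $R\in[T,2T]$, and we estimate the remaining part $\int u^0J(1-\chi_\ell)\d x$ of $I^0$ by \eqref{u0} and \eqref{W}. The result is
$$\int_T^{2T}|I^0|\d t\lessapprox T^{\frac{n+3}2-a_*}\big(\eps^{-1}T^{-\delta/2}+T^{-\sigma(1/2-c)}\big).$$
For large $T$ this contradicts \eqref{low}. The proof of Theorem~\ref{thm4} is complete.

\end{document}
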